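# Instanton theory of thermal false vacuum decay in two-dimensional coherently coupled Bose superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metastable, coherently coupled Bose mixture decays through the thermal nucleation of bubbles. In two dimensions, the activation energy and the prefactor of this process have so far been fitted to simulations. We derive them from the two complex Gross-Pitaevskii fields, retaining magnetization, relative phase, density and superflow. We prove that the relative phase is locked on the critical bubble, and we bound the bubble energy from both sides in the incompressible limit. For weak Rabi coupling and detuning we obtain the complete low-temperature rate at any strength of immiscibility. The bubble wall acts as a Josephson junction, which fixes the growth rate of the bubble and adds a Gamma-function factor to the known scalar prefactor. We evaluate the result for weakly immiscible mixtures and show that, at fixed chemical potential, the rate depends on the classical-field cutoff as a power law.

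## I. Introduction

A field trapped in a false vacuum (FV) reaches the true vacuum (TV) by nucleating bubbles [1]. When the process is thermal, the rate per unit area is [2,3]

$$\Gamma=A\,e^{-\beta E_c},\tag{1}$$

where $E_c$ is the energy of the critical bubble and $\beta$ is the inverse temperature.

Coherently coupled condensates have made this process observable in elongated traps [4,5]. Sivasankar, Dalfovo, Recati and Roy [6] simulated the two-dimensional case with the stochastic projected Gross-Pitaevskii equation (SPGPE). They found the Arrhenius behavior (1), with $E_c$ and $A$ as fitting parameters. They also saw the relative phase change during the decay, and called for an instanton theory that includes it.

The closest analytical work is that of Rozas Garcia and Hofmann [7]. They obtained the one-dimensional rate with the phase frozen and with phenomenological dynamics. For one real field in two dimensions, the statistical prefactor of thin-walled bubbles is known [8,9]. Related results exist for ferromagnetic wires with both spin angles [10], for films near the spinodal [11], for the quantum Ising model [12], and for vortex liquids with a nearly gapless field inside the bubble [13]. The mixture poses a different problem. It has a gapless phase on each side of the wall, and the wall can move only by converting atoms from one component to the other.

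Here we solve this problem. The main results are the bounds (9) on $E_c$ and the rate (11), whose weakly immiscible form is Eq. (25). The statements on $E_c$ in Sec. III A are proved. The rate is an asymptotic result, derived by the usual instanton expansion without rigorous error bounds. No simulations are reported.

Section II introduces the model and the fluctuation operators. Section III treats the bubble energy, the decay rate and the phase dynamics.

## II. Theoretical framework

### A. Zero temperature energy landscape

We use the model of Ref. [6] on the infinite plane. The atoms have mass $m$, interaction constants $g$ and $g_{12}>g$, Rabi coupling $\Omega>0$, detuning $\delta<0$ and chemical potential $\mu$. Let $n=\mu/g$ and $\kappa=(g-g_{12})/2$. We measure fields in units of $\sqrt n$, lengths in $\xi=\hbar/\sqrt{4m|\kappa|n}$, energies in $J=\hbar^2n/4m$, and times in $\hbar/2|\kappa|n$. The parameters are

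$$a=\frac{|\delta|}{|\kappa|n},\qquad c=\frac{\Omega}{|\kappa|n},\qquad \eta=\frac{|\kappa|}{g}.$$

With $\rho_i=|\psi_i|^2$ and $\rho=\rho_1+\rho_2$, the grand-canonical energy is $E=\mathcal T+\mathcal V$, where $\mathcal T=2\int|\nabla\psi|^2$, $\mathcal V=\int W$, and

$$W=\frac{(\rho-1)^2}{2\eta}+2\rho_1\rho_2+a(\rho_1-\rho_2)-2c\,\mathrm{Re}\,\psi_1^*\psi_2-W_F .\tag{2}$$

The constant $W_F$ makes $W$ vanish in the false vacuum $\psi_F$, which consists mostly of component 1.

### B. Stochastic dynamics and fluctuation operators

The SPGPE is

$$i\partial_t\psi=\tfrac12(1-i\gamma)\,\frac{\delta E}{\delta\psi^*}+\text{thermal noise},\tag{3}$$

projected onto wave numbers below $\Lambda$. We take $\Lambda\gg1,\eta^{-1/2}$ and drop terms that vanish as $\Lambda\to\infty$.

Let $\psi$ be a real positive stationary solution and add a perturbation $u+iv$. The energy changes by $2\langle u,H_+u\rangle+2\langle v,H_-v\rangle$. Here $H_\pm=-\nabla^2+\mathcal U_\pm$, with

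$$\mathcal U_-=\begin{pmatrix}U_1&-c/2\\-c/2&U_2\end{pmatrix},\qquad 
\mathcal U_+=\mathcal U_-+\frac{\psi\psi^T}{\eta}+2\psi_1\psi_2\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{4}$$

and $U_{1,2}=(\rho-1)/2\eta+\rho_{2,1}\pm a/2$. The field equation is $H_-\psi=0$. Using it and writing $v_i=\phi_i\psi_i$ gives

$$\langle v,H_-v\rangle=\int\Big[\sum_i\psi_i^2|\nabla\phi_i|^2+\frac c2\,\psi_1\psi_2(\phi_1-\phi_2)^2\Big].\tag{5}$$

The phase sector therefore has no negative mode, and its only zero mode is the global phase.

Equation (3) combines Hamiltonian flow with gradient damping, so Langer's theory [2] applies. For $T\to0$ at fixed $\gamma>0$,

$$\Gamma=\frac{\lambda}{2\pi}\,\frac{\beta E_c}{2\pi}\,|\mathcal D_+\mathcal D_-|^{-1/2}e^{-\beta E_c}.\tag{6}$$

Here $\lambda$ is the growth rate of the unstable mode. The factors $\mathcal D_\pm$ are the ratios of $\det H_\pm$ on the bubble to its value in the FV, with zero modes removed.

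The factor $\beta E_c/2\pi$ is the Jacobian of the two translations. Each has squared norm $\int|2\partial_x\psi|^2=\mathcal T$, and $\mathcal T=E_c$ because stationarity under dilations requires $\mathcal V=0$. The volume of the global phase cancels between bubble and FV.

## III. The decay of the false vacuum

### A. Critical bubble energy

The barrier $E_c$ is the lowest possible maximum of $E$ along paths from $\psi_F$ to states with $E<0$.

The replacement $\psi_i\to|\psi_i|$ increases neither $\mathcal T$ nor $\mathcal V$, since $|\nabla|\psi_i||\le|\nabla\psi_i|$ and $c>0$. Every path can thus be replaced by a path of real nonnegative fields that lies no higher. **Freeing the relative phase cannot lower the barrier, for any $a$, $c$ or $\eta$.**

For real fields one has, as in the scalar case [14],

$$E_c=\mathcal T_*\equiv\inf\{\mathcal T:\ \mathcal V\le0,\ \psi\ne\psi_F\}.\tag{7}$$

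Indeed, $\mathcal V\ge0$ whenever $\mathcal T<\mathcal T_*$. A path ending at negative energy must therefore reach $\mathcal T=\mathcal T_*$ with $\mathcal V\ge0$, so $E_c\ge\mathcal T_*$.

Conversely, take $\psi$ with $\mathcal V<0$. The dilated fields $\psi(\mathbf r/L)$ have energy $\mathcal T+L^2\mathcal V$, which never exceeds $\mathcal T$ and is negative for large $L$. For small $L$ they are joined to $\psi_F$ by a straight line with energy at most $\mathcal T+O(L^2)$. Hence $E_c\le\mathcal T_*$.

The infimum is attained by a field that, after a dilation, solves the field equation [15] and is radially symmetric [16]. This is the critical bubble.

We now take the incompressible limit $\eta\to0$. Then $\rho=1$, the magnetization is $Z=\sin\theta$, and $\mathcal T=\frac12\int|\nabla\theta|^2$. The FV satisfies $a/\sin\theta_F+c/\cos\theta_F=1$. In terms of $\vartheta=\theta_F-\theta$, Eq. (2) becomes

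$$W=2\sin^2\frac\vartheta2\Big[M_F^2-\sin\frac\vartheta2\,\sin\Big(2\theta_F-\frac\vartheta2\Big)\Big],\qquad M_F^2=\frac{c}{\cos\theta_F}-\cos^2\theta_F .\tag{8}$$

For a lower bound we use a functional inequality, in the spirit of Ref. [17]. Put $h=2|\sin(\vartheta/2)|$. Then $W\ge M_F^2h^2/2-h^3/4$ and $|\nabla h|\le|\nabla\vartheta|$. The sharp Gagliardo-Nirenberg inequality [18] reads

$$\int h^3\le 3(2N_Q)^{-1/2}\,\|\nabla h\|_2\,\|h\|_2^2 .$$

Here $N_Q=\int Q^2\simeq31.0$ is the known numerical norm of the positive solution of $-\nabla^2Q+Q=Q^2$. The condition $\mathcal V\le0$ then forces $\|\nabla h\|_2^2\ge\frac89N_QM_F^4$.

For an upper bound we take $\vartheta=\vartheta_0e^{-r^2}$, which has $\mathcal T=\pi\vartheta_0^2/2$ and $\mathcal V=\pi\int_0^{\vartheta_0}W\,d\vartheta/\vartheta$. Therefore

$$\frac49N_QM_F^4\ \le\ E_c\ \le\ \frac\pi2\vartheta_0^2,\qquad\text{where}\quad\int_0^{\vartheta_0}W(\vartheta)\frac{d\vartheta}{\vartheta}=0 .\tag{9}$$

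The upper bound applies whenever a positive root $\vartheta_0$ exists. It also holds at finite $\eta$ if $n$ is read as the FV density, because the trial state remains admissible.

The simulations of Ref. [6] have $c=0.3$, $\eta=0.1$ and $J/k_B=22.4$ nK. Equation (9) gives:

| $a$ | $\theta_F$ | $M_F^2$ | $\vartheta_0$ | $E_c/J$ | $E_c/k_B$ (nK) | Fits of Ref. [6] (nK) |
|---|---|---|---|---|---|---|
| 0.300 | 1.102 | 0.459 | 1.508 | 2.91–3.57 | 65–80 | $50\pm4$, $58\pm5$ |
| 0.285 | 1.116 | 0.490 | 1.629 | 3.30–4.17 | 74–93 | $63\pm6$, $74\pm7$ |

The scale of the fitted slopes and their change with detuning are reproduced without adjustable parameters. The slopes lie at or below the incompressible lower bound. Exact agreement is not expected, since the simulations have finite $\eta$, a low cutoff $\Lambda\approx3$, and $k_BT/J\approx0.2$–$0.3$.

### B. Decay rate

We now keep $\eta$ arbitrary and consider a weak drive: $a,c\to0$ at fixed $c/a=\Omega/|\delta|$. The pressure difference between the vacua is $\Delta p=2a+O(a^3)$.

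All other ingredients refer to the flat wall $\psi(y)$ at $a=0$. Its tension and its Josephson energy per unit length are

$$\sigma=4\int|\partial_y\psi|^2dy,\qquad K=2c\int\psi_1\psi_2\,dy,\tag{10}$$

where $K$ is evaluated on the $c=0$ profile. Let $d_\pm(k)$ be the determinant of $-\partial_y^2+k^2+\mathcal U_\pm$ on this wall, divided by its bulk value.

For $0<\gamma\ll\sqrt c$ we will show that

$$\boxed{\ \Gamma=\frac{\lambda}{2\pi}\,\frac{\beta\Delta p}{2\pi}\,F(\nu)\,\exp\!\big(-\beta E_c-2\pi R\sigma_1+\pi R^2p_1\big)\,[1+o(1)]\ }\tag{11}$$

where $R=\sigma/\Delta p$, $E_c=\pi\sigma^2/\Delta p+O(a)$, and

$$\lambda=\frac{\sqrt{\sigma K}}{2R},\qquad \nu=\frac{KR}{2},\qquad F(\nu)=\frac{\Gamma_{\!E}(1+\nu)\,e^{\nu}}{\sqrt{2\pi\nu}\;\nu^{\nu}} .\tag{12}$$

Here $\Gamma_{\!E}$ is Euler's Gamma function. The one-loop corrections to the tension and the pressure difference are $\sigma_1/\beta$ and $p_1/\beta$, with

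$$\sigma_1=\int_0^{\Lambda/2}\frac{dk}{2\pi}\ln(d_+d_-),\qquad p_1=-\frac{a}{4\pi}\big[\ln(\eta\Lambda^2)+2(1+\eta)\ln\Lambda^2\big].\tag{13}$$

The determinants are derived next, and $\lambda$ is derived in Sec. III D.

*Reduction to the flat wall.* Let $R$ be the radius at which $\psi_1=\psi_2$, and set $r=Re^{y/R}$. The field equation becomes $-\partial_y^2\psi+e^{2y/R}\mathcal U_-\psi=0$. The angular channel $\ell$ of $H_\pm$ becomes

$$-\partial_y^2+k^2+e^{2y/R}\,\mathcal U_\pm,\qquad k=|\ell|/R,\tag{14}$$

up to an overall factor that cancels in determinant ratios. These equations are invariant under the formal reflection

$$y\to-y,\qquad 1\leftrightarrow2,\qquad R\to-R,\qquad a\to-a.\tag{15}$$

In an expansion in $1/R$ at fixed $c$, the detuning is therefore odd, and reflection-invariant quantities are even. Multiplying the field equation by $\partial_y\psi$ and integrating gives $\Delta p=\sigma/R+O(R^{-3})$. Similarly, $E_c=4\pi R\int|\partial_y\psi|^2dy=\pi R\sigma+O(1/R)$.

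The determinant ratio $D_\pm(k)$ in one channel is a ratio of Wronskian determinants [19]. Away from the wall the solutions are Bessel functions, whose form

$$(2\omega_j)^{-1/2}e^{\pm\int\omega_j\,dy},\qquad \omega_j=\big(k^2+M_j^2e^{2y/R}\big)^{1/2},$$

holds uniformly in $k$ at large $R$. The $M_j^2$ are the bulk eigenvalues of $\mathcal U_\pm$. For the gapless mode this form is exact.

Thus $D_\pm$ is the product of two factors. The first is $e^{B_\pm}$, with $B_\pm=\int_{-\infty}^0dy\sum_j(\omega_j^{\rm TV}-\omega_j^{\rm FV})$. The second is the Wronskian determinant of the solutions normalized as above, which is invariant under (15). Hence

$$D_\pm(k)=e^{B_\pm(k)}\big[d_\pm(k)+O(R^{-2})\big].\tag{16}$$

The number of contributing channels is $O(R)$. The error in (16) therefore matters only where $d_\pm$ is itself of order $R^{-2}$. Likewise, sums over $\ell$ may be replaced by $R\int dk$, except for terms singular at $k=0$.

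*Bulk term and cutoff.* Returning to the variable $r$ gives $R\int dk\,(B_++B_-)=-2\pi R^2p_1$. Here $p_1$ is the FV value minus the TV value of

$$\frac12\sum_j\int\frac{d^2k}{(2\pi)^2}\ln(k^2+M_j^2).$$

At $c=0$ the nonzero $M_j^2$ are $1/\eta\mp a$ and, twice, $1\mp(1+\eta)a$, with the upper sign in the FV. Expanding in $a$ gives $p_1$ in Eq. (13). The corrections from $c$ are of relative order $c^2$.

Only the term linear in $\mathcal U_\pm$ diverges with $\Lambda$. It is local and proportional to

$$\int_{k<\Lambda}\frac{d^2k}{(2\pi)^2}\frac1{k^2+M^2}=\frac1{2\pi}\ln\frac\Lambda M .$$

Cutting off only the tangential wave number, at $k_{\max}$, gives $(2\pi)^{-1}\ln(2k_{\max}/M)$ instead. This fixes the upper limit $\Lambda/2$ in Eq. (13).

*Amplitude sector.* The translation mode is the nondegenerate ground state of $H_+$ on the flat wall, so $d_+\propto k^2$ at small $k$. On the bubble this mode lies at $|\ell|=1$, where $D_+$ must vanish. This fixes the error term in (16): the factor $k^2$ is replaced by the eigenvalue $(\ell^2-1)/R^2$.

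As in Ref. [9], we divide $d_+$ by $k^2/(k^2+1)$, which leaves a smooth positive function. The remaining product is

$$R^4\,\frac{\prod_{|\ell|\ne1}|\ell^2-1|}{\prod_\ell(\ell^2+R^2)}=\frac{\pi^2R^4}{4\sinh^2\pi R}\simeq\pi^2R^4e^{-2\pi R}.$$

Since $R\int dk\ln[k^2/(k^2+1)]=-2\pi R$, we obtain

$$|\mathcal D_+|=\pi^2R^4\exp\Big[R\int dk\,(\ln d_++B_+)\Big].\tag{17}$$

*Phase sector.* At $c=0$ the two components decouple. Each has a zero-energy solution $\psi_i$, which is constant on one side of the wall and decays on the other.

To first order in $k$ and $c$, the Wronskian matrix is the matrix of the form (5), including the tangential gradient, on $v_i=\phi_i\psi_ie^{-k|y|}$ with constant $\phi_i$. This form is

$$k(\phi_1^2+\phi_2^2)+\frac K4(\phi_1-\phi_2)^2 .$$

Its determinant is $k(k+K/2)$. Normalizing the two gapless solutions divides it by $k$, so

$$d_-(k)\propto k+k_0,\qquad k_0=K/2\qquad(k\ll1).\tag{18}$$

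The term linear in $k$ is the kinetic energy of superflow on both sides of the wall. It also underlies the $k^{3/2}$ dispersion of ripplons [20].

The exact zero mode $H_-\psi=0$ makes the unnormalized Wronskian determinant vanish at $k=0$ on the bubble too. The error in (16) is therefore uniform down to $\ell=0$. Because $d_-\gtrsim k_0\sim1/R$, it is negligible.

The singularity of $\ln d_-$, however, lies on the scale of the channel spacing, so the sum cannot be replaced by an integral. With $\nu=k_0R$, Stirling's formula gives

$$\lim_{N\to\infty}\Big[\sum_{|\ell|\le N}\ln(|\ell|+\nu)-\int_{-N-1/2}^{N+1/2}\ln(|\ell|+\nu)\,d\ell\Big]=-2\ln F(\nu).$$

Hence

$$\mathcal D_-=F(\nu)^{-2}\exp\Big[R\int dk\,(\ln d_-+B_-)\Big].\tag{19}$$

Inserting (17) and (19) in (6), and using $E_c/\pi R^2\simeq\Delta p$, gives Eq. (11).

For $\nu\gg1$ one has $F\simeq1+1/12\nu$, and the statistical part of (11) reduces to the scalar result [8,9]. For $\nu\ll1$ one has $F\simeq(2\pi\nu)^{-1/2}$, which cancels the factor $\sqrt K$ in $\lambda$.

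### C. Weakly immiscible mixtures

For $\eta\ll1$ the wall determinants can be evaluated. We need $\sigma_1$ to first order in $c$, since $Rc$ is of order one.

The flat wall obeys $\partial_y\theta=w\equiv\cos\theta-c$ [7]. With $S=\operatorname{sech}y$ and $t=\tanh y$, to first order in $c$,

$$w=S-cS^2,\qquad Z=t(1-cS),\qquad\sigma=2-\pi c,\qquad K=\pi c .$$

Thus $k_0=\pi c/2$, and $\nu=\pi\Omega/2|\delta|$ to leading order. Projecting the field equation on $\psi$ gives the density depletion, $(\rho-1)/2\eta=-\frac34w^2-\frac12cw$.

*Amplitude sector.* We resolve $u$ parallel and perpendicular to $\psi$, in a frame that rotates at the rate $w/2$. The diagonal potentials of $H_+$ are then

$$\frac1\eta+c^2+cw-\frac{w^2}2\quad(\text{density}),\qquad 1-c^2-3cw-2w^2\quad(\text{spin}).$$

The two modes are coupled by $\pm w\partial_y$ and by bounded terms that do not contribute as $\eta\to0$.

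At $c=0$ the spin potential is $1-2S^2$. Its determinant is $(\omega-1)/(\omega+1)$, with $\omega=\sqrt{k^2+1}$, and its diagonal Green function is $(1+S^2/k^2)/2\omega$. The perturbation $c(4S^3-3S)$ then adds $-k_0/\omega$ to $\ln d_+$.

The density mode is heavy, with $\omega_h=\sqrt{k^2+1/\eta}$, and sees a slowly varying background. First order in its potential and second order in the coupling contribute

$$\int dy\Big[\frac{cw-w^2/2}{2\omega_h}-\frac{w^2}{2(\omega_h+k)}\Big]=\frac{3k_0-1}{2\omega_h}-\frac{1-k_0}{\omega_h+k}.$$

Integrating all terms,

$$\int_0^{\Lambda/2}\ln d_+\,dk=-(2+k_0)\ln\Lambda-2-(1-2k_0)\ln(\Lambda\sqrt\eta)-\frac{1-k_0}4 .\tag{20}$$

*Phase sector.* Here $U_2(y)=U_1(-y)$ and

$$U_1=\frac{1-t}2-\frac34S^2+\frac c2\,S\,(2+t-3t^2).$$

At $c=0$ this is a Rosen-Morse potential [21]. The solutions behaving as $e^{\omega y}$ on the left and $e^{-ky}$ on the right have the Wronskian

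$$\frac{2\,\Gamma_{\!E}(1+k)\,\Gamma_{\!E}(1+\omega)}{\Gamma_{\!E}(s-\frac12)\,\Gamma_{\!E}(s+\frac32)},\qquad s=\frac{k+\omega}2 .$$

Squaring and dividing by $4k\omega$ gives

$$d_-\big|_{c=0}=\frac{\omega-1}{\omega+1}\,\frac\omega k\,e^{f(k)},\qquad f=2\ln\frac{\Gamma_{\!E}(1+k)\,\Gamma_{\!E}(\omega)}{\Gamma_{\!E}(s+\frac12)^2}.\tag{21}$$

The off-diagonal element of $\mathcal U_-$ does not contribute at first order in $c$. The change in $\ln d_-$ is therefore $cN(k)$, where

$$N(k)=\int G_k(y,y)\,S\,(2+t-3t^2)\,dy$$

and $G_k$ is the Green function of $-\partial_y^2+k^2+U_1$ at $c=0$.

For small $k$, $G_k\to(1+t)/2k$ and $cN\to k_0/k$, in agreement with Eq. (18). For large $k$, $N\to\pi/4k$. These limits define a pure number,

$$b=\lim_{\epsilon\to0,\ \Lambda\to\infty}\Big[\frac2\pi\int_\epsilon^{\Lambda/2}N\,dk+\ln\epsilon-\frac12\ln\Lambda\Big],\tag{22}$$

which we leave as a quadrature. By Eq. (18), the term $k_0/k$ resums to $\ln(1+k_0/k)$. Hence

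$$\int_0^{\Lambda/2}\ln d_-\,dk=-\frac32\ln\Lambda-2+\frac\pi2+C_f+k_0\Big(1+b-\ln k_0+\frac12\ln\Lambda\Big),\tag{23}$$

where $C_f=\int_0^\infty(f-1/2\omega)\,dk$.

In the variable $z=\omega-k$, this constant is $\int_0^1(\omega f-\frac12)\,dz/z$. At $z=0,\frac14,\frac12,\frac34,1$ the integrand equals $-1$, $-0.821$, $-0.706$, $-0.609$, $-0.5$. Simpson's rule gives $C_f\simeq-0.72$.

*Result.* Adding (20) and (23),

$$2\pi\sigma_1=-\frac92\ln\Lambda-\frac12\ln\eta-C+k_0\Big(\frac32\ln\Lambda+\ln\eta+\frac54+b-\ln k_0\Big),\tag{24}$$

with $C=17/4-\pi/2-C_f\simeq3.40$. We insert this in Eq. (11), with $R=(1-k_0)/a$, and restore units:

$$\boxed{\ \Gamma=\frac{n\delta^2}{2\pi^2\hbar k_BT}\sqrt{\frac{2a}\pi}\;\Gamma_{\!E}(1+\nu)\,\big(e^{C}\eta^{1/4}\Lambda^3\big)^{1/a}\Big(\frac{a}{e^{C+b+1/4}\,\eta\,\Lambda^3}\Big)^{\nu}e^{-E_c/k_BT}\ }\tag{25}$$

Here $\nu=\pi\Omega/2|\delta|$ and $\Lambda=k_{\rm cut}\xi$. The formula requires $\eta\ll a\ll1$, up to logarithms. The exponent $\nu$ of $a$ originates in the $k_0\ln k_0$ term of the tension, which is due to superflow.

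The power of $\Lambda$ can be checked independently. From Eq. (4), $\mathrm{tr}(\mathcal U_++\mathcal U_-)=(3/\eta+2)\rho+\text{const}$. The number of atoms in the bubble, relative to the FV, is $-\partial E_c/\partial\mu$. For any $a$, $c$ and $\eta$, Eq. (6) therefore gives

$$\frac{\partial\ln\Gamma}{\partial\ln\Lambda}=-\frac{3/\eta+2}{4\pi}\int(\rho-\rho_F)=\frac{3+2\eta}{4\pi J}\,\mu\frac{\partial E_c}{\partial\mu},\tag{26}$$

with $E_c$ in physical units in the last expression.

For $\eta\to0$ and $E_c=2\pi J(1-\pi c)/a$, this equals $3/a-3\nu$, as in Eq. (25). Equation (26) is the effect of the Hartree-Fock shift of $\mu$, and it shows that absolute rates at fixed $\mu$ are sensitive to the cutoff. Related cutoff effects have been seen in simulations of quantum decay [22].

### D. Relative phase dynamics

At $\gamma=0$ a mode growing as $e^{\lambda t}$ obeys

$$\lambda u=H_-v,\qquad\lambda v=-H_+u .\tag{27}$$

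A growing mode must have $v\ne0$. The phase is locked on the critical bubble, but it must move as soon as the bubble grows.

For a weak drive, $H_-\ge0$ and $H_+$ has one negative eigenvalue, so there is a single growing mode, and it is radial. To leading order it is $u=\delta R\,\partial_R\psi$ and $v_i=\phi_i\psi_i$. The phase is uniform on each side of the wall, with a jump $\Phi=\phi_2-\phi_1$.

We project the first equation on $(0,\psi_2)$, using Eq. (5). We project the second on $\partial_R\psi$, whose eigenvalue is $-1/R^2$ and whose squared norm is $\pi R\sigma/2$. This gives

$$\pi R\,\lambda\,\delta R=\frac{\pi RK}2\,\Phi,\qquad \pi R\,\lambda\,\Phi=\frac{\pi\sigma}{2R}\,\delta R .\tag{28}$$

Hence $\lambda=\sqrt{\sigma K}/2R$, as stated in Eq. (12). For $\eta\ll1$ this is $\lambda=|\delta|\sqrt{2\pi c}/\hbar$ in physical units.

The neglected terms are small. The density change inside the bubble is of order $\lambda\Phi$, which corrects (28) by a relative amount $O(1/R)$. The phase varies across the bubble by $O(\lambda^2R^2\Phi)=O(c\,\Phi)$. Damping adds terms of order $\gamma\lambda R^2\Phi$ and $\gamma\lambda R\,\delta R$, both of relative size $\gamma/\sqrt c$. This completes the derivation of Eq. (11).

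The same two variables describe the nonlinear motion of a circular bubble of radius $r_b$, with $\pi r_b^2$ conjugate to $\Phi$. The energy is $2\pi r_b[\sigma+K(1-\cos\Phi)]-\pi r_b^2\Delta p$, so that

$$\dot r_b=\frac K2\sin\Phi,\qquad\dot\Phi=\frac12\Big[\Delta p-\frac{\sigma+K(1-\cos\Phi)}{r_b}\Big].\tag{29}$$

These equations have the structure familiar from magnetic domain walls [23]. On the orbit leaving the saddle, energy conservation gives

$$\frac{r_b-R}{R}\simeq2\sqrt{\frac K\sigma}\,\sin\frac\Phi2 .$$

The phase jump thus reaches $\pi$ while the radius has grown by only a small fraction. This offers an explanation for the phase evolution seen in Ref. [6], although that study lies outside the weak-drive regime.

Within Eq. (29), an undamped bubble returns to the saddle unless it transfers energy to other modes. If the bath is switched off, Eq. (11) should therefore be read as the transition-state rate, which recrossings can only reduce [24].

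## IV. Conclusions

We have derived the activation energy and the prefactor of thermal false vacuum decay in a two-dimensional coherently coupled mixture, without fitted parameters or assumed friction and inertia. The relative phase leaves the barrier unchanged. It enters the rate through the Josephson growth rate $\lambda$, the factor $F(\nu)$ and a nonanalytic term in the wall tension.

The closed forms (11) and (25) require low temperature, a weak drive and a large cutoff. The simulations of Ref. [6] have $R\approx2\xi$, so for them our quantitative prediction is the bracket (9). An SPGPE study at smaller $\Omega$ and $|\delta|$, with weak damping left on, would test the full rate. The recrossing probability at $\gamma=0$ remains to be calculated.
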